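\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\title{A Short Proof of the Classification of\\ Natural $G$-Constellation Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prps}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
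For a finite abelian group $G\subset\GL_n(\CC)$, Logvinenko classified the
geometrically natural families of $G$-constellations on a resolution of
$\CC^n/G$ and showed that they fall into finitely many equivalence classes.
We give a short proof of the full theorem. Beyond elementary algebra, it uses
only the correspondence between line bundles and divisors on a smooth variety.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fix a finite abelian group $G\subset\GL_n(\CC)$ and a resolution $Y$ of
$X=\CC^n/G$. The purpose of this note is to simplify the proof of Logvinenko's
classification of the natural families of $G$-constellations on $Y$.
\[
\xymatrix{ Y \ar[dr]_{\pi} & & \CC^n \ar[dl]^{q} \\ & X & }
\]

The functions on a free orbit of $G$ form a copy of the regular
representation. Any $G$-equivariant coherent sheaf on $\CC^n$ whose global
sections have this property is called a \emph{$G$-constellation}
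\cite{Cra01}. For $G\subset\SL_3(\CC)$, their moduli spaces account for all
projective crepant resolutions of $X$ \cite{CI04}. A flat family of
$G$-constellations over $Y$ is \emph{geometrically natural}, or a
\emph{gnat-family}, if its member at each point $p$ is supported on the orbit
$\pi(p)$. These families were classified in \cite[Theorem 4.1]{Log08b}. They
have since been used to construct a derived McKay correspondence for a
non-projective crepant resolution \cite{Log08a} and to study which crepant
resolutions are moduli spaces \cite{Yam23}.

We know of two proofs of the classification, both by Logvinenko. One is in
\cite{Log08b}. The other is in the earlier paper \cite{Log03}, published in
2025, which defines naturality by a condition on the generic fibre. (We refer
throughout to the arXiv versions.) Both embed a family into the function field
$K(\CC^n)$, describe its eigensheaves by divisors, and bound these divisors.
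This plan, the terminology and the derivation of the inequalities below are
Logvinenko's. Our contribution is to remove the auxiliary results which carry
the weight of the two proofs. The note is organised accordingly.

In Section \ref{sec-gnat} we construct the embedding. Both earlier proofs first
show that a gnat-family is locally isomorphic to $\pi^*q_*\cO_{\CC^n}$ over the
free orbits. In \cite[Proposition 1.5]{Log08b} this rests on a theorem about
homomorphisms of Azumaya algebras and on the Skolem--Noether theorem. In
\cite[Proposition 1.5, Lemma 1.6]{Log03} the isomorphism is multiplication by
an invariant section. Its bijectivity is deduced from the flatness of $q$ over
the free orbits, a description of the $G$-constellations supported on them, a
computation of $\mathrm{Hom}$ spaces and a determinant argument. We use the
same map, but only at the generic point of $Y$. There its source is a field, so
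it is injective, and it is bijective by a dimension count. This is the rank one
case of classical Galois descent. Free orbits play no part.

In Section \ref{sec-div} we pass from eigensheaves to divisors. The
corresponding step in \cite[Proposition 2.6]{Log08b} uses purity of the branch
locus and the simple connectedness of $Y$. We follow instead
\cite[Proposition 2.8]{Log03}, recording the weight of each divisor and
translating by a homogeneous function. The deeper results served to show that a
divisor determines its weight. The classification does not need this fact, but
we recover it in a few lines from a single monomial valuation.

In Section \ref{sec-class} we obtain the classification and the finiteness.
Both earlier proofs establish finiteness by locating the prime divisors which
can occur in the bounds $M_\chi$ below. In \cite[Proposition 3.15]{Log08b}, for
instance, exceptional and branch divisors are set aside and all others are
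excluded by a factorisation argument. We replace this analysis by the
inequality $0\le M_\chi\le(m)$, for any one monomial $m$ of weight $\chi$.

With the notation of Sections \ref{sec-gnat}--\ref{sec-class}, the result
(Theorem \ref{thm-main}) reads:

\begin{theorem*}[Logvinenko]
Let $G\subset\GL_n(\CC)$ be finite and abelian, and let $\pi:Y\to\CC^n/G$ be a
birational morphism from a smooth variety, for example a resolution. Consider
the sets $\{D_\chi\}_{\chi\in G^\vee}$, with $D_\chi$ a $\chi$-Weil divisor on
$Y$, such that
\[
D_\chi+(f)-D_{\chi\rho(f)}\ge0
\]
for all $\chi$ and all nonzero $G$-homogeneous $f\in R=\CC[x_1,\dots,x_n]$.

The assignment $\{D_\chi\}\mapsto\bigoplus\cL_\chi(-D_\chi)$ identifies linear
equivalence classes of such sets with isomorphism classes of gnat-families on
$Y$. It identifies the sets having $D_{\chi_0}=0$ with equivalence classes of
gnat-families. The latter sets satisfy
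\[
M_\chi\ge D_\chi\ge-M_{\chi^{-1}},\qquad\text{where }
M_\chi=\sum_P\Big(\min_{0\ne f\in R_\chi}v_P(f)\Big)P,
\]
and there are only finitely many of them.
\end{theorem*}

\section{gnat-Families}\label{sec-gnat}

Throughout, $Y$ is a smooth irreducible complex variety and $\pi:Y\to X$ is a
birational morphism. We do not assume that $\pi$ is proper, so our results
apply also to every nonempty open subset of $Y$.

\subsection{Weights}

Choose coordinates $x_1,\dots,x_n$ in which $G$ is diagonal. Let $G$ act on
$R=\CC[x_1,\dots,x_n]$ and on its fraction field $L=K(\CC^n)$ by
$g.f=f\circ g^{-1}$. Then $X=\Spec R^G$, and $\pi$ identifies the fraction
field $K$ of $R^G$ with the function field of $Y$.

Write $G^\vee$ for the character group of $G$ and $\chi_0$ for the trivial
character. An element $v$ of a representation of $G$ is \emph{homogeneous of
weight $\chi$} if $g.v=\chi(g)^{-1}v$ for all $g\in G$. If $v\neq0$, we then
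write $\rho(v)=\chi$. Every representation, or sheaf of representations, is the
direct sum of its weight components, which we denote by a subscript $\chi$.

\begin{lemma}\label{lem-weights}
Each $R_\chi$ contains a monomial. The field $L$ is the localisation of $R$ at
$R^G\setminus\{0\}$. Moreover, $L_{\chi_0}=K$ and $\dim_KL=|G|$.
\end{lemma}

\begin{proof}
Only the identity of $G$ fixes all the $x_i$. Their weights therefore generate
$G^\vee$ as a group and, since it is finite, as a monoid. This is the first
claim. Any element of $L$ can be written as $f/h$ with $f\in R$ and $h\in R^G$:
multiply its numerator and denominator by the translates of the denominator
under all $g\ne1$. If $f/h$ is invariant then so is $f$, whence $L_{\chi_0}=K$.
Finally, each $L_\chi$ is nonzero and the ratio of two of its nonzero elements
is invariant, so $\dim_KL_\chi=1$.
\end{proof}

\subsection{The support condition}

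\begin{defn}[{\cite[Definitions 1.3, 1.4]{Log08b}}]
A \emph{family of $G$-constellations} on $Y$ is a locally free sheaf $\cF$ with
$\cO_Y$-linear actions of $G$ and of the $\CC$-algebra $R$, subject to two
conditions: $g.(f.s)=(g.f).(g.s)$ for all $g\in G$, $f\in R$ and local sections
$s$, and the fibre $\cF_{|p}$ at each closed point $p$ is the regular
representation of $G$. Isomorphisms of families respect the actions of $\cO_Y$,
$R$ and $G$. Locally isomorphic families are called \emph{equivalent}.

The $R$-module $\cF_{|p}$ has a support in $\CC^n$, and $\cF$ is a
\emph{gnat-family} if
\begin{equation}\label{eq-support}
q(\Supp\cF_{|p})=\{\pi(p)\}\qquad\text{for all closed points }p\in Y.
\end{equation}
\end{defn}

That $\cF$ is locally free with regular fibres means precisely that all its
weight components $\cF_\chi$ are invertible sheaves.

\begin{lemma}\label{lem-support}
A family $\cF$ is a gnat-family if and only if every $h\in R^G$ acts on it as
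multiplication by the function $\pi^*h$.
\end{lemma}

\begin{proof}
An invariant $h$ preserves each invertible sheaf $\cF_\chi$, so it acts there
as multiplication by a regular function $h_\chi$ on $Y$ (compare
\cite[\S3.2]{Log08a}). The values of $h$ on the support of the
finite-dimensional module $\cF_{|p}$ are its eigenvalues on that module, namely
the numbers $h_\chi(p)$. Since $R^G$ separates the closed points of $X$,
condition \eqref{eq-support} says that $h_\chi(p)=h(\pi(p))$ for all $h$,
$\chi$ and $p$. As $Y$ is reduced, this means $h_\chi=\pi^*h$.
\end{proof}

In particular, it makes no difference whether \eqref{eq-support} is read
set-theoretically, as here, or scheme-theoretically.

\subsection{The generic fibre}

Regard $L$ as a constant sheaf on $Y$, with its natural actions of
$\cO_Y\subset K$, $R$ and $G$. By a \emph{family in $L$} we mean a subsheaf
which is a family of $G$-constellations under these actions. It is a
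gnat-family by Lemma \ref{lem-support}.

\begin{prps}\label{prps-embed}
Every gnat-family is isomorphic to a family in $L$. Two families $\cF$ and
$\cF'$ in $L$ are isomorphic if and only if $\cF'=c\,\cF$ for some $c\in K^*$.
\end{prps}

\begin{proof}
Let $V$ be the stalk of a gnat-family $\cF$ at the generic point of $Y$. It is
a $K$-vector space of dimension $|G|$. By Lemma \ref{lem-support}, each nonzero
$h\in R^G$ acts on $V$ as the nonzero scalar $h\in K$. So by Lemma
\ref{lem-weights} the actions of $R$ and $K$ extend to make $V$ a vector space
over $L$. Choose a nonzero $s\in V_{\chi_0}$ and consider the $L$-linear map
\[
L\longrightarrow V,\qquad a\longmapsto a.s.
\]
It is $G$-equivariant, because $g.(h^{-1}f.s)=h^{-1}(g.f).s$ for $f\in R$ and
$0\neq h\in R^G$. It is injective because $L$ is a field, and hence bijective
because $\dim_KL=|G|$. Being locally free, $\cF$ is a subsheaf of the constant
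sheaf $V\simeq L$.

An isomorphism between two families in $L$ induces, on generic stalks, a
bijection $\phi:L\to L$ which commutes with $K$, $R$ and $G$. It is therefore
$L$-linear, so it is multiplication by $c=\phi(1)$, and $c\in L_{\chi_0}=K$.
Conversely, multiplication by any $c\in K^*$ commutes with all three actions.
\end{proof}

\section{$G$-Weil divisors}\label{sec-div}

\subsection{Divisors and eigensheaves}

If $a\in L^*$ is homogeneous then $a^{|G|}\in K^*$, and we define a
$\QQ$-divisor on $Y$ by
\[
(a)=\sum_Pv_P(a)P=\frac1{|G|}\dv\big(a^{|G|}\big).
\]
Here $P$ runs over the prime divisors of $Y$. We have $(ab)=(a)+(b)$, and
$(c)=\dv(c)$ for $c\in K^*$. If $a\in R$ then $(a)\ge0$, since
$a^{|G|}\in R^G$ is regular on $Y$.

\begin{defn}[{\cite[Definition 2.5]{Log03}}]
A $\QQ$-divisor $D$ on $Y$ is \emph{$\chi$-Weil} if $D-(a)$ has integer
coefficients for one, and hence for every, nonzero $a\in L_\chi$. For such a
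$D$, let $\cL_\chi(-D)$ be the subsheaf of $L_\chi$ whose nonzero sections over
a nonempty open set $U$ are those $a$ with $(a)\ge D$ on $U$.
\end{defn}

It follows from the definition that, for every homogeneous $a\in L^*$,
\begin{equation}\label{eq-translate}
a\cdot\cL_\chi(-D)=\cL_{\chi\rho(a)}\big(-D-(a)\big).
\end{equation}

\begin{lemma}\label{lem-dictionary}
The map $D\mapsto\cL_\chi(-D)$ is a bijection from the $\chi$-Weil divisors to
the invertible $\cO_Y$-submodules of $L_\chi$. A local generator $a$ of
$\cL_\chi(-D)$ satisfies $(a)=D$ locally, and
$\cL_\chi(-D)\subseteq\cL_\chi(-D')$ if and only if $D\ge D'$.
\end{lemma}

\begin{proof}
For $\chi=\chi_0$ this is the usual correspondence $D\mapsto\cO_Y(-D)$ between
Weil divisors and invertible subsheaves of $K$ on a smooth variety
\cite[II.6.11, II.6.13]{Har77}. In general, fix a nonzero $m\in L_\chi$.
Multiplication by $m$ identifies $K$ with $L_\chi$, and addition of $(m)$
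identifies Weil divisors with $\chi$-Weil divisors. The two identifications are
compatible by \eqref{eq-translate}.
\end{proof}

\subsection{The weight of a divisor}

In \cite{Log08b}, where $\pi$ is proper, the sheaf $\cL_\chi(-D)$ is written
$\cL(-D)$, with no reference to $\chi$. The next proposition shows that the two
conventions agree, and is not otherwise used. In
\cite[Proposition 2.6]{Log08b} it is proved by purity, and a second argument
through essential toric divisors is indicated.

\begin{prps}
If $\pi$ is proper, a $\QQ$-divisor is $\chi$-Weil for at most one $\chi$.
\end{prps}

\begin{proof}
By subtraction, it suffices to show that $0$ is $\chi$-Weil only for
$\chi=\chi_0$. Order $\ZZ^n$ lexicographically, and let $\nu:L^*\to\ZZ^n$ be
the valuation sending a polynomial to the least exponent of its monomials. A
homogeneous $a\in L^*$ has the same weight as $x^{\nu(a)}$, as one sees by
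writing it with an invariant denominator. Since $\nu\ge0$ on $R^G$, the
valuative criterion of properness \cite[II.4.7]{Har77} gives a point $y\in Y$
with $\nu\ge0$ on $\cO_{Y,y}$. Let $a$ generate $\cL_\chi(0)$ at $y$. Then
$(a)=0$ near $y$, so $a^{|G|}$ is a unit of $\cO_{Y,y}$. Hence $\nu(a)=0$ and
$\chi=\chi_0$.
\end{proof}

\section{Classification}\label{sec-class}

\subsection{Reductor sets}

\begin{defn}[{cf.\ \cite[\S\S3.1--3.2]{Log08b}}]
A \emph{reductor set} $D=\{D_\chi\}_{\chi\in G^\vee}$ consists of a $\chi$-Weil
divisor $D_\chi$ for each $\chi$, such that
\begin{equation}\label{eq-reductor}
D_\chi+(f)-D_{\chi\rho(f)}\ge0
\end{equation}
for all $\chi\in G^\vee$ and all nonzero homogeneous $f\in R$. It is
\emph{normalised} if $D_{\chi_0}=0$. Reductor sets $D$ and $D'$ are
\emph{linearly equivalent} if a single $c\in K^*$ satisfies
$D'_\chi=D_\chi+(c)$ for all $\chi$. We put
$\cF_D=\bigoplus_\chi\cL_\chi(-D_\chi)\subset L$.
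\end{defn}

\begin{prps}\label{prps-iso}
The map $D\mapsto\cF_D$ induces a bijection from linear equivalence classes of
reductor sets to isomorphism classes of gnat-families.
\end{prps}

\begin{proof}
A family in $L$ is the same thing as an $R$-stable sum $\bigoplus\cF_\chi$ of
invertible subsheaves $\cF_\chi\subset L_\chi$. By Lemma \ref{lem-dictionary},
to give such subsheaves is to give $\chi$-Weil divisors $D_\chi$, with
$\cF_\chi=\cL_\chi(-D_\chi)$. The sum is $R$-stable if and only if
$f\cF_\chi\subseteq\cF_{\chi\rho(f)}$ for all $\chi$ and all nonzero
homogeneous $f\in R$. By \eqref{eq-translate} and Lemma \ref{lem-dictionary},
this inclusion is the inequality \eqref{eq-reductor}. Thus $D\mapsto\cF_D$ is a
bijection from reductor sets to families in $L$. By \eqref{eq-translate} again,
multiplying $\cF_D$ by $c\in K^*$ adds $(c)$ to every $D_\chi$. Now apply
Proposition \ref{prps-embed}.
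\end{proof}

\begin{cor}\label{cor-equiv}
Every gnat-family is equivalent to $\cF_D$ for exactly one normalised reductor
set $D$.
\end{cor}

\begin{proof}
If $D$ is a reductor set, then $D_{\chi_0}$ has integer coefficients and
$\{D_\chi-D_{\chi_0}\}$ is a normalised reductor set. The two sets give
equivalent families, because $D_{\chi_0}$ is locally principal. With
Proposition \ref{prps-iso}, this proves existence.

Suppose that $D$ and $D'$ are normalised and that $\cF_D\simeq\cF_{D'}$ on each
member $U$ of an open cover. By Proposition \ref{prps-iso} applied to $U$, the
divisor $(D'_\chi-D_\chi)|_U$ does not depend on $\chi$. It vanishes for
$\chi=\chi_0$, so $D=D'$.
\end{proof}

\subsection{Bounds and finiteness}

\begin{prps}\label{prps-finite}
The formula
\[
M_\chi=\sum_P\Big(\min_{0\ne f\in R_\chi}v_P(f)\Big)P
\]
defines a $\chi$-Weil divisor. Every normalised reductor set satisfies
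$M_\chi\ge D_\chi\ge-M_{\chi^{-1}}$, and there are finitely many such sets.
\end{prps}

\begin{proof}
Choose a monomial $m\in R_\chi$, by Lemma \ref{lem-weights}. The numbers
$v_P(f)$ in the formula are non-negative and lie in $v_P(m)+\ZZ$, so each
minimum exists and lies in $v_P(m)+\ZZ$. Since $0\le M_\chi\le(m)$, the sum is
finite, and $M_\chi$ is a $\chi$-Weil divisor.

Let $D$ be normalised, and take nonzero $f\in R_\chi$ and
$f'\in R_{\chi^{-1}}$. Inequality \eqref{eq-reductor} for the pairs
$(\chi_0,f)$ and $(\chi,f')$ reads
\[
(f)\ \ge\ D_\chi\ \ge\ -(f').
\]
Minimising $v_P(f)$ and $v_P(f')$ at each $P$ gives the stated bounds. Finally,
$D_\chi$ has coefficients in $\frac1{|G|}\ZZ$, and only finitely many such
divisors lie between two fixed divisors.
\end{proof}

\section{Conclusion}

Together, the statements of Section \ref{sec-class} give
\cite[Theorem 4.1]{Log08b}, without its hypothesis that $\pi$ be proper.

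\begin{theorem}[Logvinenko]\label{thm-main}
Let $G\subset\GL_n(\CC)$ be finite and abelian, and let $\pi:Y\to\CC^n/G$ be a
birational morphism from a smooth variety. To each set
$\{D_\chi\}_{\chi\in G^\vee}$ of $\chi$-Weil divisors satisfying
\eqref{eq-reductor}, assign the sheaf $\bigoplus\cL_\chi(-D_\chi)$. Then:
\begin{enumerate}
\item This assignment induces a bijection from the linear equivalence classes
of such sets to the isomorphism classes of gnat-families on $Y$.
\item It induces a bijection from the sets with $D_{\chi_0}=0$ to the
equivalence classes of gnat-families on $Y$.
\item If $D_{\chi_0}=0$, then $M_\chi\ge D_\chi\ge-M_{\chi^{-1}}$ for all
$\chi$, where $M_\chi=\sum_P\big(\min_{0\ne f\in R_\chi}v_P(f)\big)P$.
\item Up to equivalence, $Y$ carries only finitely many gnat-families.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Proposition \ref{prps-iso} and part 2 is Corollary \ref{cor-equiv}.
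Proposition \ref{prps-finite} gives part 3 and, in view of part 2, also part 4.
\end{proof}

\end{document}
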